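\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem*{Dproblem}{Ditor's Problem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{A Short Proof of Notaro's Theorem on Maximal Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is an $n$-ladder if each element has finitely many predecessors and at most $n$ lower covers. It is maximal if no $n$-ladder contains it as a proper ideal. Notaro proved that, after adding $\aleph_m$ Cohen reals, all maximal $n$-ladders have at least $\aleph_{\min\{n-1,m\}}$ elements, and that $\aleph_\omega$ Cohen reals make Ditor's bound $\aleph_{n-1}$ sharp for all $n$. We give a short proof, in which the transfinite recursions of the original are replaced by finitely many closure operations and one explicit formula. We also shorten the constructions of maximal $3$-ladders from $\mathfrak d=\aleph_1$, from $\clubsuit$ and from $\diamondsuit$.
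\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 03E35, 06A07}
\keywords{lower finite lattice, maximal ladder, Ditor's problem, Cohen forcing}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n>0$. A lattice is an \emph{$n$-ladder} if its principal ideals are finite and no element has more than $n$ lower covers. These lattices go back to Ditor \cite{Dit84} and Dobbertin \cite{Dob86}. Ditor bounded their size by $\aleph_{n-1}$, showed that the bound is attained for $n\le2$, and raised the general case.

\begin{Dproblem}
Is the bound $\aleph_{n-1}$ attained for all $n$?
\end{Dproblem}

Wehrung \cite{Weh10} obtained a $3$-ladder of size $\aleph_2$ from a fragment of Martin's Axiom, and also from a morass. Notaro derived a positive answer for all $n$ from square principles \cite{Not26a}, and later showed that a negative answer for $n=3$ is equiconsistent with a Mahlo cardinal \cite{Not26c}.

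In \cite{Not26b}, Notaro calls an $n$-ladder \emph{maximal} when no $n$-ladder has a proper ideal isomorphic to it. Our main purpose is to give a simpler proof of the principal theorem of that paper and of its corollary. We write $\Add(\omega,\lambda)$ for the forcing that adds $\lambda$ Cohen reals.

\begin{maintheorem}[Notaro]\label{thm:A}
Let $m>1$. In any extension by $\Add(\omega,\omega_m)$, all maximal $n$-ladders have at least $\aleph_{\min\{n-1,m\}}$ elements.
\end{maintheorem}

\begin{maincorollary}[Notaro]\label{cor:A}
In any extension by $\Add(\omega,\omega_\omega)$, and for each $n>0$, all maximal $n$-ladders have exactly $\aleph_{n-1}$ elements. Ditor's Problem has a positive answer there.
\end{maincorollary}

The difficulty is to force, inside a given ladder of size $\aleph_k$, a cofinal meet-subsemilattice that is a $(k+1)$-ladder. Wehrung did this for $k=1$. The only earlier proof for all $k$ that we know is \cite[Proposition 3.3]{Not26b}. It builds a family of ideals with seven properties by transfinite recursion along a lexicographically ordered tree. A second recursion along the tree defines the subsemilattice, and a further induction shows that it is cofinal.

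We need no tree. We attach to each element a chain of $k+1$ ideals, by repeating one closure operation $k$ times (Lemma~\ref{lem:ideals}). The subsemilattice is then given outright by formula \eqref{eq:C}. Its cofinality is immediate from genericity, and the lower covers of an element are counted by assigning to them distinct numbers in $\{0,\dots,k\}$.

We keep the outline of \cite{Weh10,Not26b}, including the extension step (Lemma~\ref{lem:extend}), the use of generic chains and projections, and the way conditions are extended, which comes from \cite[Lemma 7.2]{Weh10}. Lemma~\ref{lem:ideals} adapts the repeated well-ordering argument behind Kuratowski's characterization of the alephs \cite{Kur51}. Related devices are the closure operators of \cite[\S5]{Weh10} and Davies trees \cite{Sou14}. Ben-Neria, Kaplan and Peterzil \cite[\S5]{BKP25} combine systems of orderings with Cohen forcing for a different problem on cofinal families of finite sets.

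The other three main results of \cite{Not26b} produce small maximal ladders. They too have short proofs, which we include.

\begin{maintheorem}[Notaro]\label{thm:B}
Under $\mathfrak d=\aleph_1$, some maximal $3$-ladder has size $\aleph_1$.
\end{maintheorem}

\begin{maintheorem}[Notaro]\label{thm:C}
Under $\clubsuit$, some maximal $3$-ladder has breadth $2$.
\end{maintheorem}

\begin{maintheorem}[Notaro]\label{thm:D}
Under $\diamondsuit$, there are a maximal $3$-ladder and a Suslin tree that forces it not to be maximal.
\end{maintheorem}

Sections~\ref{sec:prel} and \ref{sec:cohen} contain the whole proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:A}. Sections~\ref{sec:dom}--\ref{sec:suslin}, which do not depend on Section~\ref{sec:cohen}, treat Theorems~\ref{thm:B}--\ref{thm:D}. Section~\ref{sec:questions} recalls two questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Ideals and projections}
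A poset is \emph{lower finite} if each set $\dn x=\{y:y\le x\}$ is finite. A \emph{lower cover} of $x$ is a maximal element of $\dn x\setminus\{x\}$. An \emph{ideal} of a lattice is a nonempty subset closed downwards and under joins.

Let $L$ be a lower finite lattice. For infinite $\kappa$, a subset of size at most $\kappa$ generates an ideal of size at most $\kappa$. A cofinal set $C\subseteq L$ closed under meets is a lattice in the induced order: two elements have a minimal upper bound in $C$, and closure under meets makes it the least one.

For an ideal $I$ and $x\in L$, let $\pi_I(x)$ be the largest element of $I\cap\dn x$. An element of $I$ is below $x$ exactly when it is below $\pi_I(x)$. Hence, for ideals $I\subseteq J$,
\begin{equation}\label{eq:pi}
\pi_I(x\wedge y)=\pi_I(x)\wedge\pi_I(y)
\qquad\text{and}\qquad
\pi_I(\pi_J(x))=\pi_I(x).
\end{equation}

\subsection{Extending a ladder}
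We quote Ditor's bound, which is needed only for Corollary~\ref{cor:A}.

\begin{theorem}[Ditor \cite{Dit84}]\label{thm:ditor}
An $n$-ladder has at most $\aleph_{n-1}$ elements.
\end{theorem}

The next lemma is the easier half of \cite[Theorem 2.9]{Not26b}.

\begin{lemma}\label{lem:extend}
Let $C$ be a cofinal meet-subsemilattice of an $n$-ladder $L$. If each element of $C$ has fewer than $n$ lower covers in $C$, then $L$ is not maximal.
\end{lemma}

\begin{proof}
The set $K=(L\times\{0\})\cup(C\times\{1\})$ is cofinal and closed under meets in $L\times\{0,1\}$, so it is a lower finite lattice. It has $L\times\{0\}$ as a proper ideal. A lower cover of $(c,1)$ in $K$ is either $(c,0)$ or $(d,1)$ for a lower cover $d$ of $c$ in $C$. Thus $K$ is an $n$-ladder.
\end{proof}

\section{Extending ladders with Cohen reals}\label{sec:cohen}

We prove Theorem~\ref{thm:A}, starting with the lemma that replaces the tree of ideals.

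\begin{lemma}\label{lem:ideals}
Let $k<\omega$ and let $L$ be a lower finite lattice with $|L|\le\aleph_k$. One can assign to each $x\in L$ ideals $I_0(x)\subseteq I_1(x)\subseteq\dots\subseteq I_k(x)=L$ so that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $x\in I_j(x)$ and $|I_j(x)|\le\aleph_j$;
\item if $y\in I_j(x)$, then $I_j(y)\subseteq I_j(x)$;
\item if $j<k$ and $I_{j+1}(x)=I_{j+1}(y)$, then $x\in I_j(y)$ or $y\in I_j(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I_k(x)=L$ and work downwards. Given the map $I_{j+1}$, call $x$ and $y$ equivalent if $I_{j+1}(x)=I_{j+1}(y)$. The class of $y$ is contained in $I_{j+1}(y)$, so we can well-order each class in type at most $\omega_{j+1}$. Let $P(y)$ be the set of predecessors of $y$ in its class; then $|P(y)|\le\aleph_j$. Define $I_j(x)$ to be the least ideal that contains $x$ and includes $P(y)$ whenever it contains $y$.

This ideal is reached from $\{x\}$ in $\omega$ steps, by alternately adding the sets $P(y)$ and generating an ideal. This gives (a). Minimality gives (b). Of two distinct equivalent elements one precedes the other, which gives (c). Finally, $y\in I_{j+1}(x)$ implies $P(y)\subseteq I_{j+1}(y)\subseteq I_{j+1}(x)$, so $I_j(x)\subseteq I_{j+1}(x)$ by minimality.
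\end{proof}

\begin{proposition}\label{prop:cohen}
Let $k<\omega$ and let $L$ be a lower finite lattice with $|L|\le\aleph_k\le\lambda$. In any extension by $\Add(\omega,\lambda)$, some cofinal meet-subsemilattice of $L$ is a $(k+1)$-ladder.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ideals} in the ground model. There are at most $\lambda$ ideals of the form $I=I_0(y)$, and each is countable. Give each such $I$ its own Cohen real in ${}^\omega\omega$, and compose it with a ground model surjection $\omega\to I$ to get $g_I\colon\omega\to I$. We view the forcing as the finite support product of copies of ${}^{<\omega}\omega$. So a condition $p$ specifies a finite initial segment $p_I$ of each $g_I$, empty for all but finitely many $I$.

In the extension, form the chains $C_I=\{g_I(0)\vee\dots\vee g_I(i):i<\omega\}$. Write $\mathcal I_x$ for the finite set $\{I_0(y):y\le x\}$, and let
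\begin{equation}\label{eq:C}
C=\{x\in L:\pi_I(x)\in C_I\text{ for all }I\in\mathcal I_x\}.
\end{equation}

\begin{claim}
$C$ is closed under meets and cofinal in $L$.
\end{claim}

\begin{proof}
Let $x,y\in C$ and $I\in\mathcal I_{x\wedge y}$. Both $\pi_I(x)$ and $\pi_I(y)$ lie in the chain $C_I$, and by \eqref{eq:pi} the smaller one is $\pi_I(x\wedge y)$. Hence $x\wedge y\in C$.

Given $a\in L$ and a condition $p$, let $x$ be the join of $a$ and all terms of all the sequences $p_I$. Extend $p$ by appending $\pi_I(x)$ to $p_I$ for each $I\in\mathcal I_x$. The earlier terms of $p_I$ lie in $I\cap\dn x$, hence below $\pi_I(x)$. So the new condition forces $\pi_I(x)\in C_I$ for all $I\in\mathcal I_x$, that is, $x\in C$. As $a\le x$, genericity makes $C$ cofinal.
\end{proof}

\begin{claim}
Each $x\in C$ has at most $k+1$ lower covers in $C$.
\end{claim}

\begin{proof}
Assign to a lower cover $y$ the least $j\le k$ with $x\in I_j(y)$. Since $y\le x$, (b) gives $I_j(y)=I_j(x)$. We show that lower covers $y,z$ with the same $j$ are equal.

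If $j=0$, put $I=I_0(y)=I_0(z)$. Then $y=\pi_I(y)$ and $z=\pi_I(z)$ lie in the chain $C_I$. Comparable lower covers are equal.

If $j>0$, then by (c) and symmetry we may assume that $z$ belongs to $J=I_{j-1}(y)$. By the choice of $j$ we have $x\notin J$, so $w=\pi_J(x)$ satisfies $y,z\le w<x$. For $v\le w$, (b) gives $I_0(v)\subseteq I_{j-1}(v)\subseteq J$. Thus each $I\in\mathcal I_w\subseteq\mathcal I_x$ is contained in $J$, and \eqref{eq:pi} yields $\pi_I(w)=\pi_I(x)\in C_I$. Hence $w\in C$, and so $y=w=z$.
\end{proof}

By the two claims, $C$ is as required.
\end{proof}

Theorem~\ref{thm:A} is the case $\lambda=\omega_m$ of the following statement.

\begin{theorem}\label{thm:cohen}
Let $\lambda$ be an infinite cardinal and let $G$ be $\Add(\omega,\lambda)$-generic over $V$. In $V[G]$, no $n$-ladder $L$ with $|L|<\min\{\aleph_{n-1},\lambda\}$ is maximal.
\end{theorem}

\begin{proof}
If $L$ is finite, add a new top element. Otherwise we may assume that its underlying set is $\omega_k$, where $k+1<n$ and $\aleph_k<\lambda$. By the countable chain condition, cardinals are preserved and the order of $L$ has a name that uses a set $X\in V$ of at most $\aleph_k$ coordinates. So $L$ belongs to $V[G\restriction X]$ and is a lower finite lattice there. Since $|\lambda\setminus X|=\lambda$, the model $V[G]$ is an $\Add(\omega,\lambda)$-extension of $V[G\restriction X]$. Apply Proposition~\ref{prop:cohen} over $V[G\restriction X]$, and then Lemma~\ref{lem:extend}.
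\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
The first assertion follows from Theorem~\ref{thm:cohen} with $\lambda=\omega_\omega$ and Theorem~\ref{thm:ditor}. For the second we need maximal $n$-ladders to exist. Start with any $n$-ladder and keep embedding it as a proper ideal of another, taking unions at limit stages. The unions are $n$-ladders because principal ideals never change. By Theorem~\ref{thm:ditor} the process stops.
\end{proof}

\section{A maximal $3$-ladder from a dominating family}\label{sec:dom}

We set up one construction for all three remaining theorems, and then prove Theorem~\ref{thm:B}. Maximality will always come from the following observation.

\begin{lemma}\label{lem:four}
In a $3$-ladder there cannot be four elements strictly below an element $w$, any two of which have join $w$.
\end{lemma}

\begin{proof}
Each lies below a lower cover of $w$, and no two lie below the same one.
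\end{proof}

The construction is Ditor's, with levels shaped as in \cite[\S5]{Not26b}. Let $M_0$ be the chain $\omega$. Given $M_\alpha$, choose a strictly increasing cofinal sequence $\langle c^\alpha_m:m<\omega\rangle$ in it. Form $M_{\alpha+1}$ by adding \emph{level $\alpha$}, which consists of new elements $u^\alpha_m,z^\alpha_m$ for $m<\omega$. Old principal ideals are unchanged, and
\[
\dn u^\alpha_m=\dn c^\alpha_m\cup\{u^\alpha_m\},\qquad
\dn z^\alpha_m=\dn c^\alpha_m\cup\{z^\alpha_i:i\le m\}\cup\{u^\alpha_i:i<m\}.
\]
Take unions at limits, and put $M=M_{\omega_1}$. Only the sequences remain to be chosen. For $\alpha<\omega_1$, the poset $M_\alpha$ is countable and directed and has no top. So we may require $c^\alpha_m\in Y_m$ for any prescribed cofinal sets $Y_m\subseteq M_\alpha$.

For $x\in\{u^\alpha_m,z^\alpha_m\}$ write $x^-=c^\alpha_m$. This is the largest element of $M_\alpha$ below $x$. Following \cite[\S6]{Weh10}, call $A\subseteq M$ a \emph{preskeleton} if it is closed under $x\mapsto x^-$ and meets each level in a chain. Part (2) below is a case of \cite[Lemma 6.4]{Weh10}. Recall that a lattice has \emph{breadth $2$} if it is not a chain and, among any three elements, one is below the join of the other two.

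\begin{lemma}\label{lem:M}
For any choice of the sequences:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $M$ is a $3$-ladder of breadth $2$, and each $M_\alpha$ is an ideal of $M$;
\item a preskeleton $A$ is closed under meets, and its elements have at most two lower covers in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $x$ denotes an element of level $\alpha$.

(1) Joins in $M_\alpha$ remain joins in $M_{\alpha+1}$, since $M_\alpha\cap\dn x=\dn x^-$. The elements of $M_{\alpha+1}$ above $x$ form a cofinal chain of type $\omega$, so $x$ has a join with every $y\in M_{\alpha+1}$. By induction, $M$ is a lower finite join-semilattice with a least element, hence a lattice, and each $M_\alpha$ is an ideal. For $y,y'\in M_{\alpha+1}$ the joins $x\vee y$ and $x\vee y'$ are comparable, so the breadth is $2$. The only lower cover of $u^\alpha_m$ is $c^\alpha_m$. Those of $z^\alpha_m$ are among $c^\alpha_m$, $u^\alpha_{m-1}$ and $z^\alpha_{m-1}$.

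(2) Elements of $A$ that share a level, or lie in $M_0$, are comparable. For $y\in M_\alpha$ we have $x\wedge y=x^-\wedge y$. So each $A\cap M_\alpha$ is closed under meets, by induction. A lower cover of $x$ in $A$ is either $x^-$ or the predecessor of $x$ among the elements of $A$ on level $\alpha$.
\end{proof}

In the next proof, the step that produces a chain is a variant of \cite[Lemma 5.1]{Dit84}. Compare the results on chains and projected upper cones in \cite{Not26c}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Using $\mathfrak d=\aleph_1$, fix strictly increasing $f_\alpha\in{}^\omega\omega$, for $\alpha<\omega_1$, such that every member of ${}^\omega\omega$ is everywhere strictly below one of them. Put
\[
A_n=M_0\cup\{z^\alpha_m:\alpha<\omega_1,\ m\ge f_\alpha(n)\}.
\]
These sets decrease with $n$, and $A_n\cap M_\alpha$ is always cofinal in $M_\alpha$. So we can build $M$ with $c^\alpha_m\in A_m$ and with $c^\alpha_m$ above the element $m$ of $M_0$. As $f_\alpha(n)\ge n$, each $A_n$ is then a preskeleton. Hence
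\[
L=\{(x,n)\in M\times\omega:x\in A_n\}
\]
is cofinal and closed under meets in $M\times\omega$. A lower cover of $(x,n)$ in $L$ is either $(x,n-1)$ or $(y,n)$ for a lower cover $y$ of $x$ in $A_n$. So $L$ is a $3$-ladder of size $\aleph_1$.

Let $I$ be the ideal $M_0\times\omega=\omega\times\omega$, and let $a_\alpha=(z^\alpha_{f_\alpha(0)},0)$. Then
\begin{equation}\label{eq:fast}
a_\alpha\le(x,n)\in L\quad\Longrightarrow\quad
\pi_I(x,n)=(m,n)\text{ for some }m\ge f_\alpha(n).
\end{equation}
Indeed, iterating $y\mapsto y^-$ leads from $x$ to some $z^\alpha_i\in A_n$, and $f_\alpha(n)\le i\le c^\alpha_i\le x$.

Suppose that $L$ is a proper ideal of a $3$-ladder $K$. Take $b\in K\setminus L$, and take $a\in L$ outside the countable ideal generated by $I\cup\{b\}$. The set
\[
B=\{\pi_I(x):x\in K,\ x\ge a\vee b\}
\]
is cofinal in $I$. We claim that it is a chain. Otherwise take $x,y\ge a\vee b$ with $r=\pi_I(x)$ and $s=\pi_I(y)$ incomparable. None of $a,b,r,s$ is below the join of the other three. For $a$ and $b$ this holds by their choice. For $r$, and likewise for $s$, it holds because $r\le a\vee b\vee s\le y$ would give $r\le s$. The four triple joins now contradict Lemma~\ref{lem:four}.

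A cofinal chain in $\omega\times\omega$ has finitely many points with any given second coordinate. So there is $\alpha$ with $m<f_\alpha(n)$ for all $(m,n)\in B$. But $\pi_L(a\vee b\vee a_\alpha)$ lies above $a_\alpha$, and its projection to $I$ belongs to $B$ by \eqref{eq:pi}. This contradicts \eqref{eq:fast}.
\end{proof}

\section{A maximal $3$-ladder from the club principle}\label{sec:club}

For Theorems~\ref{thm:C} and \ref{thm:D} the ladder is $M$ itself. Both rest on the next lemma.

\begin{lemma}\label{lem:F}
If the $3$-ladder $M$ is not maximal, then there are $F\subseteq M$ and a club $E\subseteq\omega_1$ such that, for all $\alpha\in E$:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $c^\alpha_m\in F$ for infinitely many $m$;
\item $u^\alpha_m\in F$ for at most one $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a proper ideal of a $3$-ladder $K$, and take $b\in K\setminus M$. The map $h(x)=\pi_M(x\vee b)$ on $M$ is order-preserving and satisfies $x\le h(x)=h(h(x))$. Let $F$ be its set of fixed points, and let $E$ be the club of all $\alpha$ with $h[M_\alpha]\subseteq M_\alpha$. Fix $\alpha\in E$.

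(i) Given $i$, let $x=h(z^\alpha_i)$. Then $\pi_{M_{\alpha+1}}(x)=z^\alpha_m$ for some $m\ge i$, so $\pi_{M_\alpha}(x)=c^\alpha_m$. Now $h(c^\alpha_m)$ belongs to $M_\alpha$ and lies below $h(x)=x$. Hence it equals $c^\alpha_m$.

(ii) Suppose that $u^\alpha_i,u^\alpha_m\in F$ with $i<m$. Any two of $u^\alpha_i,u^\alpha_m,c^\alpha_{m+1}$ have join $z=z^\alpha_{m+1}$. If $y$ is one of these three elements, then $z\nleq h(y)$, and so $z\nleq y\vee b$. Thus $z$ and the three elements $y\vee b$ contradict Lemma~\ref{lem:four} for $w=z\vee b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The principle $\clubsuit$ provides unbounded sets $S_\gamma\subseteq\gamma$, for limit $\gamma<\omega_1$, such that each uncountable subset of $\omega_1$ includes one of them. At a limit stage $\gamma$ choose
\[
c^\gamma_m\in\{u^\beta_i:\beta\in S_\gamma,\ i\ge m\}.
\]
This set is cofinal in $M_\gamma$, since each element of $M_\beta$ is below $u^\beta_i$ for all large $i$. At other stages choose arbitrarily.

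Suppose that $M$ is not maximal, and take $F,E$ from Lemma~\ref{lem:F}. By (ii) there are $N<\omega$ and an uncountable $X\subseteq E$ such that $u^\beta_i\notin F$ whenever $\beta\in X$ and $i\ge N$. Take $\gamma$ with $S_\gamma\subseteq X$. Then $\gamma\in E$ because $E$ is closed, and $c^\gamma_m\notin F$ for all $m\ge N$. This contradicts (i).
\end{proof}

\section{Maximality and Suslin trees}\label{sec:suslin}

In \cite{Not26b} the tree for Theorem~\ref{thm:D} is built together with the ladder. We fix it beforehand, using Jensen's theorem that $\diamondsuit$ yields a normal Suslin tree (see \cite[Chapters 9 and 15]{Jec03}). Such a tree can be taken to be a set $T\subseteq{}^{<\omega_1}\omega$, closed under initial segments and without uncountable chains or antichains, in which every node $t$ has all the successors $t^\frown i$ and has extensions of all greater countable lengths. Let $T(\alpha)$ be the countable set of nodes of length $\alpha$.

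\begin{proof}[Proof of Theorem~\ref{thm:D}]
The underlying sets of the $M_\alpha$ do not depend on our choices. So $\diamondsuit$ provides sets $D_\alpha\subseteq M_\alpha$ such that each $F\subseteq M$ satisfies $F\cap M_\alpha=D_\alpha$ for stationarily many $\alpha$.

While building $M$, we attach to each $t\in T(\alpha)$ a preskeleton $\Gamma(t)\subseteq M_\alpha$ that is cofinal in $M_\alpha$, as is done in \cite[\S6]{Not26b}. Put $\Gamma(\emptyset)=M_0$, and take unions at limits. At stage $\alpha$, list $T(\alpha)$ as $\langle t_m:m<\omega\rangle$ with each node repeated infinitely often, and choose $c^\alpha_m\in\Gamma(t_m)$. If all the sets $\Gamma(t_m)\setminus D_\alpha$ are cofinal in $M_\alpha$, also require $c^\alpha_m\notin D_\alpha$. For $t\in T(\alpha)$ and $i<\omega$ put
\[
\Gamma(t^\frown i)=\Gamma(t)\cup\bigl\{x\in\{u^\alpha_i\}\cup\{z^\alpha_m:m>i\}:x^-\in\Gamma(t)\bigr\}.
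\]
This is a preskeleton containing infinitely many $z^\alpha_m$, so it is cofinal in $M_{\alpha+1}$.

The union of the sets $\Gamma(t)$ along a generic branch is a cofinal preskeleton of $M$. By Lemmas~\ref{lem:M} and \ref{lem:extend}, $T$ forces that $M$ is not maximal.

Suppose that $M$ is not maximal in the ground model, and take $F,E$ from Lemma~\ref{lem:F}. For $a\in M$, let $U_a$ be the set of $t\in T$ such that $\Gamma(t)\setminus F$ has an element above $a$. It is closed under extension, and we check that it is dense. Any node extends to some $t\in T(\alpha)$ with $\alpha\in E$ and $a\in M_\alpha$. Infinitely many $i$ satisfy $a\le c^\alpha_i\in\Gamma(t)$. By (ii), one of them has $u^\alpha_i\notin F$, and then $t^\frown i\in U_a$.

A maximal antichain within $U_a$ is countable, so $T(\alpha)\subseteq U_a$ for all large $\alpha$. Hence club many $\alpha$ satisfy $T(\alpha)\subseteq U_a$ for every $a\in M_\alpha$. Take such an $\alpha\in E$ with $D_\alpha=F\cap M_\alpha$. Then $\Gamma(t)\setminus D_\alpha$ is cofinal in $M_\alpha$ for all $t\in T(\alpha)$. By construction no $c^\alpha_m$ lies in $F$, contrary to (i).
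\end{proof}

\section{Open questions}\label{sec:questions}

Our arguments leave open the following two questions from \cite{Not26b}. For the first, note that Proposition~\ref{prop:cohen} spends a separate Cohen real on each ideal $I_0(y)$.

\begin{question}
If the real line is not a union of $\aleph_1$ meager sets, must some $3$-ladder have size $\aleph_2$?
\end{question}

\begin{question}
Can $\clubsuit$ be replaced by $\mathsf{CH}$ in Theorem~\ref{thm:C}?
\end{question}

\end{document}
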